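# On limit theorems for the bottleneck distance with applications to the bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bottleneck distance between the Čech persistence diagram of a random sample and the diagram of the closed $d$-manifold from which it is drawn. We prove a law of large numbers in the degrees $1,\dots,d-1$, and a Gumbel limit in the degrees $1,\dots,d-2$ and for loops on surfaces. We apply these results to a subsampling bootstrap and obtain asymptotically exact confidence sets for the diagram of the manifold from a single sample.

## 1. Introduction

This paper concerns the error of the basic estimator of topological data analysis (TDA). Given $n$ iid points $\mathbb X_n$ on an unknown $d$-dimensional manifold $M$, one estimates the persistence diagram of $M$ by the Čech diagram of the sample. The error in degree $k$ is the bottleneck distance
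$$W_n=d_B\big(\mathrm{Dgm}_k(\mathbb X_n),\mathrm{Dgm}_k(M)\big).\tag{1.1}$$
A quantile of $W_n$ gives a confidence set for the true diagram, and hence a band around the diagonal that separates signal from noise.

Chazal et al. [9] bound $W_n$ at the rate $(\log n/n)^{1/d}$, and Fasy et al. [12] construct confidence sets. Both use the stability inequality $W_n\le d_H(\mathbb X_n,M)$, which makes the confidence sets conservative. Later work obtains exact inference by changing the target. Chazal et al. [8] treat diagrams of smoothed functions. Roycraft et al. [22] and Krebs et al. [17], the starting point of this paper, use a smoothed bootstrap for the expectations of persistent Betti numbers and of the Euler characteristic in the critical regime. These expectations describe the bulk of the short bars. For (1.1) itself, we know of no limit law and no exact bootstrap in any degree $1\le k\le d-1$.

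We provide both, in all degrees $1\le k\le d-2$ and, under a mild condition on the density, for loops on surfaces. The limit is a Gumbel law. The bootstrap draws subsamples of size $\lfloor pn\rfloor$ for a fixed $p$ and applies an explicit correction. It needs no estimate of the manifold or of the density. We also show that the stability inequality loses a factor of at least $2$ in every degree $1\le k\le d-1$. In the remaining case $k=d-1\ge2$ we obtain only this first-order result.

Several related extreme value problems have been studied. Degree $0$ corresponds to the longest edge of the minimal spanning tree, see Penrose [21], and degree $d$ to coverage, see Janson [16]. Bobrowski et al. [5] find the order of the largest ratio of death to birth time, and Bobrowski and Skraba [6] prove a law of large numbers for extreme cycles. Closest to our work are Chenavier and Hirsch [10] and Hirsch et al. [15]. The former prove a Poisson approximation for long-lived cavities whose birth times are kept away from the percolation thresholds. The latter prove Poisson limits for the locations of long-lived loops on the flat two-dimensional torus, and for lifetimes in a sparse regime.

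There are two difficulties. First, birth times are not local functions of the sample. We show that the longest bars are born below the percolation threshold. This uses a surgery argument if $k\le d-2$, and near-critical percolation if $d=2$. Second, the probability of a long bar has no explicit asymptotic form. We determine its local rate of decay by a change of measure, which is all that the limit law requires.

Section 2 fixes the notation, Section 3 states the results, and Section 4 contains the proofs.

## 2. Notation and definitions

We write $B(x,s)$ for the closed Euclidean ball, $|A|$ for Lebesgue measure, and $\omega_d$ for the volume of the unit ball of $\mathbb R^d$. Put $A^s=\{x:\operatorname{dist}(x,A)\le s\}$. Homology is singular with coefficients in $\mathbb Z_2$. A cycle and its support are denoted by the same letter.

For compact $A\subset\mathbb R^N$, $\mathrm{Dgm}_k(A)$ is the persistence diagram of $(H_k(A^s))_{s\ge0}$. For finite $A$ this is the diagram of the Čech filtration. We also call its points bars. The distance $d_B$ is the usual bottleneck distance in the maximum norm, so an unmatched bar costs half its length.

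Throughout, $M\subset\mathbb R^N$ is a smooth compact connected submanifold without boundary, of dimension $d\ge2$, and $1\le k\le d-1$. Let $\kappa$ be a Hölder continuous probability density on $M$ with $\kappa_0=\min\kappa>0$. Let $X_1,X_2,\dots$ be iid with density $\kappa$. We write $\mathbb X_n=\{X_1,\dots,X_n\}$, and $\mathcal P_n$ for the Poisson process with intensity $n\kappa$. In the Poisson sampling scheme, $\mathcal P_n$ replaces $\mathbb X_n$ in (1.1).

A $k$-cycle $z$ in $\mathbb R^d\setminus D$ *links* the compact set $D$ if it is nonzero in $H_k(\mathbb R^d\setminus D)$. We call $D$ *$s$-linked* if some cycle at distance at least $s$ from $D$ links it. Define
$$v=v_{d,k}=\inf\{|D^1|:D\subset\mathbb R^d\text{ is 1-linked}\}.$$
Then $\omega_d\le v<2^d\omega_d$. Indeed, for $k=d-1$ a point is 1-linked, so $v=\omega_d$. For $k\le d-2$ a unit sphere of dimension $d-k-1$ is 1-linked: use the unit $k$-sphere about one of its points in the normal space at that point.

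Our distributional results use the following condition.

**(A)** Either $k\le d-2$, or $d=2$, $k=1$ and the set $\{\kappa=\kappa_0\}$ is connected.

The second alternative includes the uniform density and every density with a unique minimizer.

## 3. Main results

### 3.1. Limit theorems

**Theorem 3.1** (Law of large numbers). *Let $1\le k\le d-1$. In both sampling schemes,*
$$\frac{nW_n^d}{\log n}\to\frac1{2^dv\kappa_0}\quad\text{in probability}.$$
*The Hausdorff distance between the sample and $M$, divided by $W_n$, tends in probability to $2(v/\omega_d)^{1/d}\ge2$.*

**Theorem 3.2** (Gumbel limit). *Assume (A). There are real numbers $a_n\sim\log n$ such that, in both sampling schemes and for all $s\in\mathbb R$,*
$$\mathbb P\big(v\kappa_0\,n(2W_n)^d-a_n\le s\big)\to\exp(-e^{-s}).$$

The centering $a_n$ is defined in Section 4.4. It is not explicit, and it depends on the unknown density. The procedure below uses none of $a_n$, $v$ and $\kappa_0$.

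### 3.2. The bootstrap

Fix $0<p<2^{-d}\omega_d/v$. The choice $p=4^{-d}$ is always allowed, and on surfaces every $p<1/4$ is allowed. Draw $\lfloor pn\rfloor$ points from $\mathbb X_n$ without replacement and call this subsample $\mathbb X_n^*$. Put
$$W_n^*=d_B\big(\mathrm{Dgm}_k(\mathbb X_n^*),\mathrm{Dgm}_k(\mathbb X_n)\big).$$
Let $\mathbb P^*$ denote probability conditional on $\mathbb X_n$.

**Theorem 3.3** (Validity of the bootstrap). *Assume (A). Then*
$$\sup_{t\ge0}\Big|\mathbb P^*\big(p^{1/d}W_n^*\le t\big)^{1/p}-\mathbb P(W_n\le t)\Big|\to0\quad\text{in probability}.$$
*For $\alpha\in(0,1)$, let $\hat c_n$ be the $(1-\alpha)^p$-quantile of $p^{1/d}W_n^*$ under $\mathbb P^*$. Then*
$$\mathbb P\Big(d_B\big(\mathrm{Dgm}_k(\mathbb X_n),\mathrm{Dgm}_k(M)\big)\le\hat c_n\Big)\to1-\alpha .$$

Thus the dimension is the only information about $M$ that is needed. The subsampling fraction need not tend to zero, because the longest noise bars of two subsamples are asymptotically independent even when the subsamples share a positive fraction of their points.

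## 4. Technical results

*Convention about constants.* Constants $c,C>0$ may change from line to line. They may depend on $M$, $\kappa$, $k$ and fixed auxiliary parameters, but not on $n$ or $t$. Estimates are claimed for large $n$ or $t$. "With high probability" (whp) means with probability tending to one. We allow real $n$, in which case the binomial sample has $\lfloor n\rfloor$ points.

*Facts from percolation.* Let $\mathcal P$ be a Poisson process of unit intensity on $\mathbb R^d$. Let $b_c\in(0,\infty)$ be the critical radius for percolation of $\mathcal P^b$. We use the Harris–FKG inequality for Poisson processes [18] and the following results.

* **(P1)** If $b<b_c$, a component of $\mathcal P^b$ of diameter at least $s$ meets the unit cube with probability at most $Ce^{-cs}$; see [19].
* **(P2)** If $d=2$, then $\mathcal P^{b_c}$ almost surely has no unbounded component. It crosses a $3w\times w$ rectangle in the long direction with probability at least $c_0>0$, uniformly in $w\ge1$; see [1, 2].

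*Facts about linking.* We have $H_k(\mathbb R^d\setminus D)\cong H_{k+1}(\mathbb R^d,\mathbb R^d\setminus D)$. By excision, a cycle that links a finite disjoint union of compact sets therefore links one of them. So we can always pass to a part of $D$ for which $D^s$ is connected. If such a part has diameter greater than $5js$, it contains $j$ points at mutual distances greater than $2s$. Also, if $z$ links $D$, then so does some connected component of $z$, and the convex hull of that component meets $D$.

**Lemma 4.1.** *Let $X$ be a locally finite subset of a Euclidean space, let $z$ be a cycle in $X^b$, and let $b<b'<r$. Let $\mathcal N$ be the nerve of the open balls of radius $b'$ about $X$. Let $\lambda$ be the map on $|\mathcal N|$ that fixes the vertices and is affine on simplices.*

*Then the image of $\lambda$ has distance at least $\sqrt{r^2-b'^2}$ from $\{\operatorname{dist}(\cdot,X)\ge r\}$. Moreover, $z$ is homotopic within $X^{b'}$ to the image of a cycle in $|\mathcal N|$. Each track of the homotopy lies in the convex hull of a subset of $X\cup z$ of diameter at most $2b'$.*

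*Proof.* For a convex combination $m=\sum\alpha_ix_i$ and any point $q$,
$$\sum\alpha_i\|x_i-q\|^2=V+\|m-q\|^2,\qquad V=\sum\alpha_i\|x_i-m\|^2.$$
Suppose that all $x_i\in X$ lie within $b'$ of a point $y$. Taking $q=y$ gives $V\le b'^2$. Taking $q$ with $\operatorname{dist}(q,X)\ge r$ then gives the first claim.

For $q$ on the segment $[y,m]$ the left side is at most $b'^2$, so $q\in X^{b'}$. Now let $\alpha_i=\alpha_i(y)$ be a partition of unity subordinate to the balls, and move each $y\in z$ along its segment. ∎

### 4.1. Links in the stationary Poisson process

Let $g=\operatorname{dist}(\cdot,\mathcal P)$. A *link* is a pair $(z,D)$ such that $z$ links $D$. Its *birth* is $\max_zg$, its *depth* is $\min_Dg$, and its *gap* is depth minus birth. For bounded $A\subset\mathbb R^d$ define
$$\begin{aligned}E(A,t)&=\{\text{some link with }D\subset A\text{ has gap}>t\},\\ H(A,s)&=\{\text{some $s$-linked }D\subset A\text{ has }D^s\cap\mathcal P=\emptyset\}.\end{aligned}$$
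The event $H(A,s)$ is decreasing and depends only on $\mathcal P\cap A^s$. By Lemma 4.1, a link with $D\subset A$, birth $b$ and gap $>t$ implies
$$H(A,s)\quad\text{for all }s\le\sqrt{t^2+2bt}.\tag{4.1}$$
In particular $E(A,t)\subset H(A,t)$.

Let $Q(R)$ be the centred open cube of side $R$, and put
$$R_t=t\log t,\qquad Q_t=Q(R_t),\qquad\psi(t)=R_t^{-d}\,\mathbb P(E(Q_t,t)).$$

**Lemma 4.2.** *Let $A\subset Q_t$ be a centred cube.*

*(a) There is a family of at most $\exp(t^{d-1/2})$ subsets of $A^t$, each of volume $v(t-\sqrt t)^d$, such that on $H(A,t)$ one of them is empty. Consequently*
$$\mathbb P(H(A,t))\le\exp(-vt^d+Ct^{d-1/2}).\tag{4.2}$$
*(b) For fixed $\delta>0$ there is $c>0$ with $\mathbb P(H(A,t+\delta))\le e^{-ct^{d-1}}\mathbb P(H(A,t))$.*

*Proof.* (a) Use a grid of cubes of diameter $\sqrt t$. If $D$ is $t$-linked, the cubes meeting $D^{t-\sqrt t}$ lie in $D^t$. Their union has volume at least $v(t-\sqrt t)^d$, by the definition of $v$. Only $O(t^{d/2}\log^dt)=o(t^{d-1/2})$ grid cubes are available. From each possible union choose a subset of the stated volume.

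(b) By scaling, the left side is at most the probability of $H(A,t)$ at intensity $(1+\delta/t)^d$. Write this process as the union of $\mathcal P$ and an independent process of intensity at least $\delta/t$. Both must satisfy $H(A,t)$. The second then misses one of $O(\log^dt)$ fixed balls of radius $t/2$, which has probability at most $e^{-ct^{d-1}}$. ∎

The next lemma is the reason why long bars are born below the percolation threshold.

**Lemma 4.3.** *Suppose that $k\le d-2$ or $d=2$. Then*
$$\psi(t)\ge\exp(-vt^d-Ct^{d-1}),\tag{4.3}$$
*and there is $b_1\in(0,b_c)$ with*
$$\mathbb P(H(Q_t,t+b_1))\le e^{-ct^{d-1}}\psi(t).\tag{4.4}$$
*If $k\le d-2$, then $b_1$ can be taken arbitrarily small.*

*Proof. The case $k\le d-2$.* Fix $\delta>0$ and put $r=t+\delta$ and $h=t^{1/3}$. Let $D\subset Q_t$ be $r$-linked. We first construct a linking cycle that can be covered by few small cubes.

The open sets $\{\operatorname{dist}(\cdot,D)>r-\delta/8\}$ and $\{\operatorname{dist}(\cdot,D)<r+\delta/8\}$ cover $\mathbb R^d$. By Mayer–Vietoris, their intersection $S$ contains a cycle that links $D$.

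We have $|D^{as}|\le a^d|D^s|$ for $a\ge1$. For finite $D$ this holds in each Voronoi cell by convexity, and the general case follows by approximation. Hence $|D^{r+h}\setminus D^{r-h}|\le C(h/t)R_t^d$. A maximal $h$-separated set $Y\subset S$ therefore satisfies
$$\#Y\le Ch^{1-d}t^{d-1}\log^dt.$$

Apply Lemma 4.1 to $Y$ with $b=h$ and $b'=2h$, and replace the resulting cycle in the nerve by a homologous simplicial cycle. The nerve has bounded degree. We obtain a cycle $z$ that links $D$ and consists of at most $C\#Y$ straight $k$-simplices of diameter at most $4h$. Its distance from $D$ is at least
$$\sqrt{(r-\delta/8)^2-4h^2}\ge r-\delta/4.$$
Since $k\le d-2$, the number $m$ of grid cubes of diameter $\delta/4$ that meet $z$ satisfies
$$m\le Ch^k\#Y\le Ct^{d-4/3}\log^dt.$$

Write $\mathcal P=\mathcal P'\cup\mathcal P''$ with independent parts, where $\mathcal P''$ has intensity $R_t^{-d}$. Suppose that $\mathcal P'$ satisfies $H(Q_t,r)$ with the set $D$. With probability at least $c(cR_t^{-d})^m=e^{-o(t^{d-1})}$, the process $\mathcal P''$ has one point in each of the $m$ cubes and no other point in $Q(3R_t)$. Then $(z,D)$ has birth at most $\delta/4$ and depth at least $r-\delta/2$, so its gap exceeds $t$. As $H$ is decreasing, we conclude that
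$$\psi(t)\ge e^{-o(t^{d-1})}\,\mathbb P(H(Q_t,t+\delta)).$$
Together with Lemma 4.2(b), this gives (4.4) for $b_1=2\delta$.

In the definition of $v$ we may assume that $D^1$ is connected and has volume less than $2^d\omega_d$. Then $\operatorname{diam}D\le5\cdot2^d$. Hence $\mathbb P(H(Q_t,r))\ge e^{-vr^d}$, and (4.3) follows.

*The case $d=2$, $k=1$.* Fix $K>0$. We claim that for large $w$, the crossing in (P2) still has probability at least $c_0/2$ at intensity $\theta=1-K/w$. The proof is the exploration argument of O'Donnell and Servedio [20], in the entropy form of Dewan and Muirhead [11].

Cover the $b_c$-neighbourhood of the rectangle by unit grid squares. Choose uniformly a line through the rectangle, parallel to its short sides. Reveal the squares within $b_c$ of the line. Then repeatedly reveal the squares within $2b_c$ of a point whose disc is joined to the line by revealed discs. This determines whether there is a crossing.

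A square at distance $s$ from the line is revealed only if a component of diameter at least $s-C$ comes within distance $C$ of it. By (P2), the expected number of revealed squares at unit intensity is therefore $o(w^2)$. The relative entropy between the intensities $1$ and $\theta$ is $O(K^2/w^2)$ per square. By the chain rule, the relative entropy between the two laws of the exploration tends to zero. Pinsker's inequality proves the claim.

Fix such a $w$ and rescale to unit intensity. The radius becomes $b=b_c\sqrt\theta\le b_c(1-K/(2w))$. Long crossings of $O(t/w)$ suitably overlapping rectangles, all at distance greater than $b$ from $B(0,t+b)$, produce a circuit in $\mathcal P^b$ around this ball. By Harris–FKG this has probability at least $e^{-C_1t/w}$, with $C_1$ independent of $K$ and $w$. Requiring independently that the ball be empty gives
$$\mathbb P(E(Q_t,t))\ge\exp\big(-\pi(t+b)^2-C_1t/w\big).$$
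This proves (4.3), since $v=\pi$.

Put $b_1=(b+b_c)/2$. A union bound over a $1/t$-net gives
$$\mathbb P(H(Q_t,t+b_1))\le\exp\big(-\pi(t+b_1)^2+O(\log t)\big).$$
Since $2\pi(b_1-b)\ge\pi Kb_c/(2w)$, the choice $K>C_1/b_c$ yields (4.4). ∎

Fix $b_0\in(b_1,b_c)$. Let $E'(A,t)$ be the event that some link with $D\subset A$ has gap $>t$, birth at most $b_0$, and $z\subset D^{t^d}$.

**Proposition 4.4.** *Suppose that $k\le d-2$ or $d=2$, and fix $K>0$. As $t\to\infty$:*

*(a) $\mathbb P(E(Q(Kt),t))\le C_Kt^d\psi(t)$.*

*(b) $\mathbb P(E'(Q(R_t-Kt),t))\sim R_t^d\psi(t)$.*

*(c) If $t'^d-t^d\to s\in\mathbb R$, then $\psi(t')/\psi(t)\to e^{-vs}$.*

*Proof.* (a) The cube $Q_t$ contains $m\asymp\log^dt$ translates of $Q(Kt)$ at mutual distances greater than $2t$. Their $H$-events are independent. By (4.1) and Bonferroni's inequality,
$$R_t^d\psi(t)\ge m\,\mathbb P(E(Q(Kt),t))-m^2\,\mathbb P(H(Q_t,t))^2.$$
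The last term is $o(\psi(t))$ by (4.2) and (4.3).

(b) The probability that there are $j$ disjoint empty balls of radius $t$ with centres in $Q_t$ is at most
$$\big(C\log^dt\cdot e^{-\omega_d(t/2)^d}\big)^j.$$
This is $o(\psi(t))$ for large fixed $j$. Outside this event, every link with $D\subset Q_t$ and gap $>t$ can be reduced to one with $\operatorname{diam}D\le5jt$. Such a set lies either in $A=Q(R_t-Kt)$ or in one of $O(\log^{d-1}t)$ fixed cubes of side $O(t)$. By (a), $\mathbb P(E(A,t))\sim R_t^d\psi(t)$.

It remains to bound $\mathbb P(E(A,t)\setminus E'(A,t))$. By (4.1), a birth greater than $b_0$ implies $H(Q_t,t+b_1)$, which has probability $o(\psi(t))$.

If the birth is at most $b_0$, we may take $z$ connected, and its convex hull meets $D$. If $E'(A,t)$ fails, then some component of $\mathcal P^{b_0}$ has diameter $u>t^d$ and lies within distance $u$ of $A$. This event is increasing and has probability at most $e^{-ct^d}$ by (P1). By Harris–FKG, (4.2) and (4.3), its intersection with $H(A,t)$ has probability $o(\psi(t))$.

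(c) Let $B=B(0,dR_t)$ and $Z=\#(\mathcal P\cap B)$. Given that a particular set from Lemma 4.2(a) is empty, $Z$ is Poisson with mean $|B|-v(t-\sqrt t)^d$. It deviates from this mean by more than $t^{d-1/8}$ with probability at most $2\exp(-ct^{d-1/4}/\log^dt)$. Sum over the family and use (4.3). We find that on $H(Q_t,t)$, outside an event of probability $o(\psi(t))$,
$$Z=|B|-vt^d+O(t^{d-1/8}).\tag{4.5}$$

Define $a$ by $(at)^d=t'^d+t^{-1/2}$, so that $(a^d-1)t^d\to s$. Let $\Theta$ be the radial homeomorphism of $\mathbb R^d$ given by
$$\Theta y=ay\ \text{ on }B,\qquad\|\Theta y\|^d=\|y\|^d+(a^d-1)(dR_t)^d\ \text{ off }B.$$
It preserves volume off $B$ and has Lipschitz constant $1+O(t^{-d})$. Hence, for every event $G$,
$$\mathbb P(\mathcal P\in G)=\mathbb E\big[a^{dZ}e^{-(a^d-1)|B|};\ \Theta\mathcal P\in G\big].$$
Under (4.5) the weight tends to $e^{-vs}$, because $|B|t^{-2d}\to0$.

Let $(z,D)$ be a link with birth $b$ that realizes $E'(Q(R_t-t),t)$. The empty set $D^{b+t}$ lies in $B$. So for the process $\Theta\mathcal P$, the link $(\Theta z,aD)$ has depth greater than $a(b+t)$ and birth at most $b+O(t^{-d})$. Its gap exceeds $at-O(t^{-d})>t'$, and $aD\subset Q_{t'}$.

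By (b), it follows that $\liminf\psi(t')/\psi(t)\ge e^{-vs}$. Exchanging $t$ and $t'$ gives the matching upper bound. ∎

### 4.2. From diagrams to links

*Notation on the manifold.* Put
$$\ell=(\log n/n)^{1/d},\qquad t_*=(v\kappa_0)^{-1/d}\ell,\qquad\rho=n^{-1/d}\log^2n.$$
For finite $X\subset M$, let $f$ be the restriction of $\operatorname{dist}(\cdot,X)$ to $M$. Put $F_s=\{f\le s\}$ and $\varepsilon(X)=\max f=d_H(X,M)$. Let $L(X)$ be the length of the longest finite bar of $(H_k(F_s))_s$. We write $H_j(M|A)=H_j(M,M\setminus A)$.

A *local link* is a pair $(z,D)$ in $M$ with $\operatorname{diam}(z\cup D)\le\rho$ such that $z$ links $D$ in a chart. By excision, this means that $z=\partial\gamma$ for a chain $\gamma$ within distance $2\rho$ of $D$ that is nonzero in $H_{k+1}(M|D)$. Birth, depth and gap are defined with $f\wedge\rho$ in place of $g$, so they depend only on nearby points. Let $L^{\rm loc}(X)$ be the supremum of the gaps of local links.

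*Convention about charts.* For $x\in M$ put $\sigma_x=(n\kappa(x))^{1/d}$ and $t_x=\sigma_xt$. The chart at $x$ is the orthogonal projection of $M\cap B(x,n^{-1/d}\log^4n)$ onto the tangent space at $x$, followed by multiplication by $\sigma_x$. It multiplies distances by $\sigma_x(1+O(n^{-c}))$. It maps $\mathcal P_n$ to a Poisson process of intensity $1+O(n^{-c})$.

The likelihood ratio with respect to $\mathcal P$ is $1+o(1)$, unless the chart holds more than twice its expected number of points. Thus an event in the chart with probability $q$ under $\mathcal P$ has probability
$$(1+o(1))q+O(n^{-3})\tag{4.6}$$
under $\mathcal P_n$, uniformly in $x$. The additive errors are negligible in all sums below.

Under $\mathbb X_n$ the probability is larger by at most a constant factor. Indeed, the likelihood ratio is a point probability of the Poisson number of points outside the chart, divided by $\mathbb P(\#\mathcal P_n=\lfloor n\rfloor)$. Union bounds over events in charts therefore apply to both schemes.

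For $\eta\in(0,1)$, we call $X$ *$\eta$-regular* if two conditions hold. First, $\varepsilon(X)\le C\ell$. Second, the points of $M$ within distance $\varepsilon(X)$ of $\{f\ge\eta\ell\}$ are covered by finitely many disjoint closed geodesic balls of radius at most $C_\eta\ell$.

**Lemma 4.5.** *For every $\eta\in(0,1)$, whp the sample is $\eta$-regular and $\varepsilon\le(1+\eta)(\omega_d\kappa_0)^{-1/d}\ell$.*

*Proof.* The bound on $\varepsilon$ is a union bound for empty balls centred in an $(\ell/\log n)$-net.

Take a maximal $2\eta\ell$-separated subset of $\{f\ge\eta\ell\}$. Its points are centres of disjoint empty open balls of radius $\eta\ell$. By another union bound, $J$ of them lie in a ball of radius $\ell\log n$ with probability at most $n^{1-cJ+o(1)}$. Fix $J$ so that this tends to zero.

For a suitable $K$, the geodesic balls of radius $K\ell$ about these points cover the required set. Repeatedly replace two intersecting balls by a ball that contains both and whose radius is at most the sum of their radii. The first ball built from at least $J$ original balls would have radius at most $2JK\ell$, and whp there is no such ball. ∎

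The first step of the next proof follows Arnal et al. [3].

**Lemma 4.6.** *Let $X$ be $\eta$-regular with $L(X)\ge4\eta\ell$. Then*
$$d_B(\mathrm{Dgm}_k(X),\mathrm{Dgm}_k(M))=L(X)/2+O(\ell^2).$$
*The same formula holds with $M$ replaced by any $\eta$-regular set $Y$ with $2\varepsilon(Y)\le L(X)$.*

*Proof.* Let $\tau$ be the reach of $M$. Given $y\in\mathbb R^N$, let $q$ be a nearest point of $M$, and choose $x\in X$ with $\|x-q\|\le\varepsilon$. Since $y-q$ is normal to $M$,
$$\|y-x\|^2\le\|y-q\|^2+\varepsilon^2(1+\|y-q\|/\tau).$$
So the squared distance functions of $X$ and $M$ differ by $O(\ell^2)$ on a fixed ball containing $M$. Restricting to this ball does not change the diagrams. The stability theorem [7] gives a matching of cost $O(\ell^2)$ in squared coordinates.

All nonzero coordinates in $\mathrm{Dgm}_k(M)$ are at least $\tau$, and exactly $\beta=\dim H_k(M)$ of its bars are born at zero. The matching therefore has the following properties.

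* These $\beta$ bars are matched to bars of $X$ born at time $O(\ell)$, with error $O(\ell^2)$ in the death time. We call the latter *signal bars*.
* All other matched pairs, and all unmatched bars of $M$, cost $O(\ell^2)$.
* An unmatched bar $[b,r)$ of $X$ has $r^2-b^2=O(\ell^2)$. If its length is at least $\eta\ell$, then $r\le K\ell$ for a constant $K$.

Enlarge $K$ so that $K\ell$ exceeds $2\varepsilon$ and the births of the signal bars.

The projection onto $M$ is $\tau/(\tau-s)$-Lipschitz on $M^s$ [13, Theorem 4.8]. For $s=O(\ell)$ it therefore maps $X^s$ into $F_{s+O(\ell^2)}$. Straight lines give a homotopy from this map to the inclusion, within $X^{s+O(\ell^2)}$. Hence the modules $H_k(F_s)$ and $H_k(X^s)$, both truncated at $2K\ell$, are $O(\ell^2)$-interleaved.

We apply stability again. The signal bars must correspond to the $\beta$ infinite bars of $F$. Up to errors $O(\ell^2)$, the bars of $X$ that die before $2K\ell$ are the finite bars of $F$, which die by time $\varepsilon$, together with bars of length zero.

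By regularity, $F_{\eta\ell}$ contains the complement of finitely many disjoint balls. As $k<d$, the map $H_k(F_{\eta\ell})\to H_k(M)$ is onto. So the signal bars are born by time $\eta\ell+O(\ell^2)$.

The first matching thus costs at most $L/2+O(\ell^2)$. Conversely, $X$ has a bar of length $L+O(\ell^2)$ that dies before $K\ell$. This bar is at distance at least $\tau/2$ from every bar of $M$. The formula follows.

For $Y$, take a common $K$ and compose the two matchings with $\mathrm{Dgm}_k(M)$. This gives the upper bound, since $L(Y)\le\varepsilon(Y)\le L(X)$. For the lower bound, note that every bar of $Y$ has length $O(\ell^2)$, or dies by $\varepsilon(Y)+O(\ell^2)$, or dies no earlier than $2K\ell$. In each case its distance from the long bar of $X$ is at least $L(X)/2-O(\ell^2)$. ∎

**Lemma 4.7.** *Let $X$ be $\eta$-regular and let $t\ge\eta\ell$.*

*(a) Suppose that $F$ has a finite bar with birth $b$ and length greater than $t$. Then there is a compact set of diameter $O(\ell)$ on which $f>b+t$, and which is linked in a chart by a cycle at distance at least $\sqrt{t^2+2bt}-O(\ell^2)$ from it.*

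*(b) Suppose that a cycle in $F_b$ of diameter at most $\rho/2$ is nonzero in $\{f<r\}$, where $r>b+t$. Then $L^{\rm loc}>t$.*

*(c) Let $(z,D)$ be a local link with gap $>t$. If $k=d-1$, assume also that $f(y)\ge\min_Df$ at some point $y$ at distance greater than $3\rho$ from $D$. Then $L>t$.*

*Proof.* (a) Choose $r>b+t$ in the bar and put $D=\{f\ge r\}$. There is a cycle in $F_b$ that is nonzero in $M\setminus D$ and zero in $M$. Apply Lemma 4.1 with $b'$ close to $b$. The tracks stay within $O(\ell^2)$ of $M$, so their projections onto $M$ avoid $D$. We obtain a cycle $\partial\gamma$ that is nonzero in $M\setminus D$ and avoids $U=M\cap D^s$, where $s=\sqrt{t^2+2bt}-C\ell^2$.

The class of $\gamma$ shows that $H_{k+1}(M|U)\to H_{k+1}(M|D)$ is nonzero. By regularity and excision, this map is a direct sum over the disjoint balls. One summand is nonzero. Excision into a chart, followed by the boundary map, gives the claim.

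(b) Write the cycle as $\partial\gamma$, where $\gamma$ is a cone over it in a chart with apex on the cycle. Then $\gamma$ is nonzero in $H_{k+1}(M|\{f\ge r\})$. So it is nonzero in the summand belonging to one of the balls, and this ball meets $\gamma$. The part of $\{f\ge r\}$ in this ball gives a local link.

(c) Write $z=\partial\gamma$ as in the definition of a local link. Suppose first that $k\le d-2$ and that $z=\partial\gamma'$ with $\gamma'$ in $M\setminus D$. Then $[\gamma]\in H_{k+1}(M|D)$ is the image of $[\gamma+\gamma']\in H_{k+1}(M)$. This map factors through $H_{k+1}(M|O)=0$, where $O$ is a small closed ball containing $D$. This is a contradiction.

If $k=d-1$, suppose that $\gamma'$ avoids $D\cup\{y\}$. Then $\gamma+\gamma'$ is a $d$-cycle that misses $y$. It is therefore zero in $H_d(M)$, which is again a contradiction.

In both cases $z$ is nonzero in $F_s$ from its birth up to the depth of the link, and zero in $M$. This gives a finite bar of length greater than $t$. ∎

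### 4.3. The law of large numbers

*Proof of Theorem 3.1.* We first show that $L/t_*\to1$ in probability.

Let $t=at_*$ with $a>1$. For a regular sample with $L>t$, Lemma 4.7(a) gives the event $H(Q_{t_x-1},t_x-1)$ in the chart at some point $x$ of a fixed $\ell$-net. By (4.2), the probability of this is at most $n^{1-a^d+o(1)}\to0$.

Now let $t=at_*$ with $a<1$, and let $\eta$ be small. Fix a set $D$ with $|D^1|\le v+\eta$, linked by a cycle $z$ at distance at least $1$. The set $\{\kappa<\kappa_0+\eta\}$ contains $n^{1-o(1)}$ points $x$ at mutual distances greater than $10\rho$. In each of their charts, cover $t_xz$ by a bounded number of balls of radius $\eta t_x/2$ centred on it. Require that each of these balls is occupied and that $(t_xD)^{(1-\eta)t_x}$ is empty.

For $\mathcal P_n$ these events are independent. If $\eta$ is small, each has probability at least $n^{-a'}$ for some $a'<1$. Each produces a local link with gap greater than $(1-3\eta)t$. At least two of them occur, except with probability $\exp(-n^c)$. Conditioning on the number of points costs a factor $O(\sqrt n)$, so two of them occur whp for $\mathbb X_n$ as well. Lemma 4.7(c), applied to the link of smaller depth, gives $L>(1-3\eta)t$.

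The first assertion now follows from Lemma 4.6. Since $\varepsilon\ge L$ in degree $d-1$, Lemma 4.5 also gives $\varepsilon/\ell\to(\omega_d\kappa_0)^{-1/d}$ in probability. This proves the second assertion. ∎

### 4.4. The Gumbel limit

From now on we assume (A). Define
$$\mu_n(t)=\int_Mn\kappa(x)\,\psi(\sigma_xt)\,dx.$$
By (4.2) and (4.3), $\log\psi(t)\sim-vt^d$. Hence $\mu_n(at_*)=n^{1-a^d+o(1)}$, locally uniformly in $a>0$. Moreover, for each $\eta>0$, all but a vanishing proportion of the integral comes from $\{\kappa\le\kappa_0+\eta\}$. For $t\sim t_*$, Proposition 4.4(c) therefore gives
$$v\kappa_0n(t'^d-t^d)\to s\quad\Longrightarrow\quad\mu_n(t')/\mu_n(t)\to e^{-s}.\tag{4.7}$$
By Proposition 4.4(c) and Hölder continuity, $\psi(t_x)$ varies by a factor $1+o(1)$ within each chart. So sums over nets can be compared with $\mu_n(t)$.

Let $u_n=\inf\{t\ge t_*/2:\mu_n(t)\le1\}$. Then $u_n\sim t_*$, and (4.7) with $s=0$ shows that $\mu_n(u_n)\to1$. Put $a_n=v\kappa_0nu_n^d\sim\log n$, and define $t_n(s)$ by $v\kappa_0n\,t_n(s)^d=a_n+s$. Then
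$$\mu_n(t_n(s))\to e^{-s}.\tag{4.8}$$

The following lemma passes between the sampling schemes. Write $X_I=\{X_i:i\in I\}$.

**Lemma 4.8.** *Let $I,J\subset\mathbb N$ be random sets independent of $(X_i)$. Suppose that whp their sizes lie in $[n/2,2n]$ and $\#(I\triangle J)\le n^{2/3}$. Let $y$ be a point of a fixed $\rho$-net, chosen as a function of the unordered set $X_I$.*

*Then whp $X_I$ and $X_J$ agree on $B(y,4\rho)$. In particular, for any sequence $t=t_n>0$, the events $\{L^{\rm loc}(X_I)>t\}$ and $\{L^{\rm loc}(X_J)>t\}$ agree whp.*

*Proof.* Condition on $I$ and $J$. The added points are independent of $X_I$, so one of them hits the ball with probability $O(n^{2/3}\rho^d)=o(1)$. Given the set $X_I$, the deleted points form a uniform subset of it. Whp every ball of radius $4\rho$ contains $O(n\rho^d)$ points, so the same bound applies to deletions.

For the last claim, choose $y$ next to a link with gap $>t$, and then exchange the roles of $I$ and $J$. ∎

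**Proposition 4.9** (Localization). *Let $t\sim t_*$ with $\mu_n(t)$ bounded. In both sampling schemes, the events $\{L>t\}$ and $\{L^{\rm loc}>t\}$ agree whp.*

*Proof.* If $k\le d-2$, choose $b_1<b_0$ so small that $b_0(\max\kappa/\kappa_0)^{1/d}<b_c$. In all cases put $b_*=b_0(n\kappa_0)^{-1/d}$.

*Step 1: birth times.* Consider a finite bar with length greater than $t$ and birth greater than $b_*$. By Lemma 4.7(a), it produces the event $H(Q_{t_x},t_x+b_1)$ in the chart at some point $x$ of an $\ell$-net. Here we use
$$\sqrt{t_x^2+2b_0t_x}=t_x+b_0-o(1).$$
By (4.4), the sum of the probabilities of these events is $o(1)\mu_n(t)+o(1)$. So whp none of them occurs.

Consequently, whp the event $L>t$ provides a cycle $z\subset F_b$ with $b\le b_*$ that is zero in $M$ and nonzero in $\{f<r\}$ for some $r>b+t$.

*Step 2: the case $k\le d-2$.* By (P1) and a union bound over charts, whp all components of $F_{b_*}$ have diameter at most $\rho/2$. The part of $z$ in one of them is nonzero in $\{f<r\}$, and Lemma 4.7(b) gives $L^{\rm loc}>t$. The converse is Lemma 4.7(c).

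*Step 3: from bars to links when $d=2$.* Let $\Omega$ be a closed geodesic neighbourhood of $\{\kappa=\kappa_0\}$, so small that $b_0\sqrt{\kappa/\kappa_0}<b_c$ on $\Omega$. By (A), $\Omega$ is compact and connected.

Outside $\Omega$ we have $\kappa\ge\kappa_0+c$. Since $v=\omega_2$, the union bound of Lemma 4.5 shows that whp $f<t$ on $M\setminus\Omega$. By (P1), whp all components of $F_{b_*}$ that meet $\Omega$ have diameter at most $\rho/2$.

Write $z=z_0+\sum_{i\ge1}z_i$, where the $z_i$ with $i\ge1$ lie in these components and $z_0$ avoids $\Omega$. The small cycles are zero in $M$, and hence so is $z_0$.

Because $\Omega$ is connected, the fundamental class generates $H_2(M|\Omega)$; see [14, Lemma 3.27]. So $H_1(M\setminus\Omega)\to H_1(M)$ is injective, and $z_0$ is zero in $M\setminus\Omega\subset\{f<r\}$. Thus one of the small cycles is nonzero in $\{f<r\}$, and $L^{\rm loc}>t$.

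*Step 4: from links to bars when $d=2$.* We must find the point $y$ required in Lemma 4.7(c). Consider first $\mathcal P_n$.

Whp every local link $(z,D)$ with gap $>t$ has $D\subset\Omega$. It also has birth at most $b_*$, since an empty ball of radius $t+b_*$ would produce one of the events excluded in Step 1. Some component of $z$ has diameter at least $t/2$, because its convex hull in a chart meets $D$ and $\operatorname{dist}(z,D)>t$.

Let $x$ run through a maximal $\rho$-separated subset of $\Omega$. If a link has no such point $y$, then for some $x$ both of the following events occur.

* $G_x$: the maximum of $f\wedge\rho$ on $M\cap B(x,2\rho)$ exceeds its value at every point of $M\setminus B(x,6\rho)$.
* $G'_x$: the balls of radius $b_*$ about the sample points in $B(x,4\rho)$ form a component of diameter at least $t/2$.

Given the points outside $B(x,4\rho)$, the event $G_x$ is decreasing. The event $G'_x$ is increasing and independent of those points. By Harris–FKG and (P1),
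$$\mathbb P(G_x\cap G'_x)\le(\log n)^Ce^{-c\sqrt{\log n}}\,\mathbb P(G_x).$$
If $G_x$ and $G_{x'}$ both occur, then $\|x-x'\|\le8\rho$. So $\sum_x\mathbb P(G_x)\le C$. Therefore whp every local link with gap $>t$ has the required point $y$.

Now couple $\mathbb X_n$ with $\mathcal P_n$ through the same sequence $(X_i)$. By Lemma 4.8, whp the event $L^{\rm loc}(\mathbb X_n)>t$ implies that $\mathcal P_n$ has a local link with gap $>t$, and hence also a point $y$. Two more applications of Lemma 4.8, near the link and near $y$, transfer both to $\mathbb X_n$. ∎

We use the following theorem of Arratia et al. [4]. Let $I_j$ be finitely many indicators with means $q_j$. Suppose that each $I_j$ is independent of the family of indicators outside a neighbourhood $N_j\ni j$. Then
$$\Big|\mathbb P\Big(\sum_jI_j=0\Big)-e^{-\sum_jq_j}\Big|\le\sum_j\sum_{i\in N_j}q_iq_j+\sum_j\sum_{i\in N_j\setminus\{j\}}\mathbb E[I_iI_j].\tag{4.9}$$

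**Proposition 4.10** (Poisson approximation). *Let $t\sim t_*$ and $\mu_n(t)\to\mu\in(0,\infty)$. Then $\mathbb P(L^{\rm loc}(\mathcal P_n)\le t)\to e^{-\mu}$.*

*If $\mathcal P',\mathcal P''$ are conditionally independent $p$-thinnings of $\mathcal P_{n/p}$, for a fixed $p\in(0,1)$, then*
$$\mathbb P\big(L^{\rm loc}(\mathcal P')\le t,\ L^{\rm loc}(\mathcal P'')\le t\big)\to e^{-2\mu}.$$

*Proof. Blocks.* Partition $M$ into the Euclidean Voronoi cells $V_x$ of a maximal $n^{-1/d}\log^3n$-separated set. In the chart at $x$, take the cubes of a grid of side $R_{t_x}$ that lie in the image of $V_x$. Shrink each about its centre to side $R_{t_x}-4t_x$. We call the resulting subsets of $M$ *blocks*. Distinct blocks are more than $3t$ apart.

In its chart, a cell has inradius and diameter of order $\log^3n$. It is cut out by boundedly many hyperplanes whose normals are almost tangent to $M$. Hence the part of a cell within distance $O(t)$ of the complement of the blocks is a fraction $o(1)$ of its volume, uniformly over the cells.

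*First moments.* Let $I_j$ indicate a local link with gap $>t$ whose set $D$ lies in block $j$. Let $A$ be the corresponding cube in the chart. This event contains $E'(A,t_x+n^{-c})$ and is contained in $E(A,t_x-n^{-c})$. By Proposition 4.4(b), (c) and (4.6),
$$q_j=(1+o(1))R_{t_x}^d\psi(t_x)+O(n^{-3}).$$
Thus $\sum_jq_j\to\mu$.

For a regular sample, every local link with gap $>t$ can be reduced to one with $\operatorname{diam}D=O(\ell)$. Suppose that this $D$ meets $V_x$ but lies in no block. Then it lies in one of $o(n\operatorname{vol}(V_x)/t_x^d)$ fixed cubes of side $O(t_x)$ in the chart. By Proposition 4.4(a) and (c), the total probability of these events is $o(1)$. So whp $L^{\rm loc}>t$ holds if and only if some $I_j$ equals one.

*Second moments.* Each $I_j$ depends only on the points within $2\rho$ of its block. So we may take $\#N_j\le(\log n)^C$.

By (4.1), the event $I_j=1$ implies $H_j=H(A,t_x-1)$. The events $H_j$ are independent. By (4.2) and (4.3),
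$$\max_j\mathbb P(H_j)\le n^{-1+o(1)},\qquad\sum_j\mathbb P(H_j)\le n^{o(1)}\mu_n(t)+o(1).$$
Hence the right side of (4.9) is at most $n^{-1+o(1)}$. This proves the first claim.

*Two thinnings.* Apply (4.9) to the union of the two families $I'_j$ and $I''_j$. Only the mixed second moments are new.

The process $\mathcal P''\setminus\mathcal P'$ is independent of $\mathcal P'$ and has intensity $(1-p)n\kappa$. If $I''_i=1$, this process misses a ball of radius $t$ centred in block $i$. That has probability at most $n^{-c}$. So $\mathbb E[I'_jI''_i]\le n^{-c}q_j$, and the mixed terms sum to $o(1)$. ∎

*Proof of Theorem 3.2.* By (4.8), Lemma 4.8 and Propositions 4.9 and 4.10,
$$\mathbb P(L\le t_n(s))\to\exp(-e^{-s})$$
in both sampling schemes. By Lemma 4.6, whp $2W_n=L+O(\ell^2)$. Replacing $L$ by $2W_n$ therefore changes $nL^d$ by $O(n\ell^{d+1})=o(1)$. ∎

### 4.5. Results on the bootstrap

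*Proof of Theorem 3.3.* The subsample $\mathbb X_n^*$ has the law of $\mathbb X_{pn}$. Hence $L(\mathbb X_n^*)/\ell\to(pv\kappa_0)^{-1/d}$ in probability. Since $pv<2^{-d}\omega_d$, Lemma 4.5 shows that whp $L(\mathbb X_n^*)\ge2\varepsilon(\mathbb X_n)$. The second part of Lemma 4.6 gives
$$2W_n^*=L(\mathbb X_n^*)+O(\ell^2)\quad\text{whp}.\tag{4.10}$$

Attach independent uniform marks $U'_i,U''_i$ to the points $X_i$. Among $X_1,\dots,X_n$, select the $\lfloor pn\rfloor$ points with the smallest marks $U'_i$, and likewise those with the smallest marks $U''_i$. These are two conditionally independent copies of $\mathbb X_n^*$.

In $\mathcal P_n$, select instead the points with $U'_i\le p$, and those with $U''_i\le p$. These are two conditionally independent $p$-thinnings. The corresponding index sets differ in $O_{\mathbb P}(\sqrt n)$ elements, so Lemma 4.8 applies with $pn$ in place of $n$.

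The definition of $\mu_n$ gives the exact scaling identity
$$\mu_{pn}(p^{-1/d}t)=p\,\mu_n(t).$$
Put $Y_n(s)=\mathbb P^*\big(2p^{1/d}W_n^*\le t_n(s)\big)$. Apply Propositions 4.9 and 4.10 at sample size $pn$, together with (4.8) and (4.10). The error in (4.10) is absorbed by (4.7). We obtain
$$\mathbb E\,Y_n(s)\to\exp(-pe^{-s}),\qquad\mathbb E\,Y_n(s)^2\to\exp(-2pe^{-s}).$$
Thus $Y_n(s)^{1/p}\to\exp(-e^{-s})$ in probability for every $s$. The functions are monotone and the limit is a continuous distribution function, so the convergence is uniform. Theorem 3.2 now gives the first assertion.

The limit is also strictly increasing. Hence
$$v\kappa_0n(2\hat c_n)^d-a_n\to-\log(-\log(1-\alpha))\quad\text{in probability}.$$
Theorem 3.2 and Slutsky's lemma give $\mathbb P(W_n\le\hat c_n)\to1-\alpha$. ∎
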